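# Bi-Lipschitz structures on topological symplectic manifolds, without the torus trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristofaro-Gardiner and Zhang proved that a manifold whose transition maps are locally $C^0$-limits of bi-Lipschitz maps has a canonical bi-Lipschitz structure, and likewise for quasiconformal maps. Their proof refines Sullivan's hyperbolic torus trick. We give a short, self-contained proof. The main step is an explicit formula that cuts off an embedding close to the identity by multiplying conjugates of it and of its inverse.

## 1. Introduction

Fix $n\ge2$. Manifolds are $n$-dimensional, Hausdorff, second countable and without boundary. An *embedding* is a continuous injection between such manifolds. It is open, by invariance of domain.

Let $\mathcal C$ be either the class of locally bi-Lipschitz embeddings or the class of locally quasiconformal embeddings of open subsets of $\mathbb R^n$ into $\mathbb R^n$. An embedding belongs to $\overline{\mathcal C}$ if every point has a neighbourhood on which it is a uniform limit of $\mathcal C$-embeddings. Both classes are pseudogroups, so they define classes of manifolds. A $\mathcal C$-structure on a $\overline{\mathcal C}$-manifold is *compatible* if its charts belong to the maximal $\overline{\mathcal C}$-atlas.

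**Theorem A** (Cristofaro-Gardiner–Zhang [CZ, Theorems 1.1, 1.4, 3.2, 3.3]).

1. *Every $\overline{\mathcal C}$-manifold has a compatible $\mathcal C$-structure.*
2. *Let $f:M\to N$ be a $\overline{\mathcal C}$-homeomorphism of $\mathcal C$-manifolds, let $d$ be a metric inducing the topology of $N$, and let $\varepsilon>0$. There is an isotopy $F_t:M\to N$ through $\overline{\mathcal C}$-homeomorphisms such that $F_0=f$, the map $F_1$ is a $\mathcal C$-homeomorphism, and $\sup_{x,t,t'}d(F_t(x),F_{t'}(x))<\varepsilon$.*

Part 2, applied to the identity map, is the sense in which the structure in part 1 is canonical. Diffeomorphisms are locally bi-Lipschitz, so the theorem applies to topological symplectic manifolds. Combined with the work of Donaldson and Sullivan [DS], it gives the four-dimensional non-existence and non-uniqueness results of [CZ].

### Previous proofs

Sullivan [Su] proved existence and uniqueness of $\mathcal C$-structures for $n\ne4$; see also Tukia and Väisälä [TV]. His main tool, valid in all dimensions, is a $\mathcal C$-version of the deformation theorem of Černavskiĭ [Č] and Edwards–Kirby [EK]. Its proof uses handle induction, Smale–Hirsch immersion theory, a canonical Schoenflies theorem in the class $\mathcal C$, and closed almost parallelizable hyperbolic manifolds. Sullivan obtained these manifolds through étale methods. In dimension four the Davis manifold can be used.

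The only proof of Theorem A for $n=4$ that I know is the one in [CZ]. It uses all these ingredients. It also goes back through Sullivan's handle straightening to show that each step is a "universal $\overline{\mathcal C}$ isotopy", in order to pass from local to global approximations.

### What is new

The proof given here needs none of this machinery. For a compact set $K\subset\mathbb R^n$, put $K_a=\{x:\operatorname{dist}(x,K)<a\}$. Write $\|\cdot\|$ for the supremum norm. We prove the following directly.

**Theorem B** (cutting off). *Let $K\subset\mathbb R^n$ be compact and let $a>0$. There are $\delta,c>0$ and a rule assigning to each embedding $h:K_a\to\mathbb R^n$ with $\|h-\mathrm{id}\|<\delta$ a homeomorphism $\hat h$ of $\mathbb R^n$, such that:*

- (i) *$\hat h=h$ on $K_{a/20}$, and $\hat h=\mathrm{id}$ outside $K_a$;*
- (ii) *$\|\hat h-\mathrm{id}\|\le c\|h-\mathrm{id}\|$, and every point moved by $\hat h$ is within distance $a$ of a point moved by $h$;*
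- (iii) *$h\mapsto\hat h$ is continuous for uniform convergence;*
- (iv) *if $h\in\mathcal C$, then $\hat h\in\mathcal C$.*

This is essentially Sullivan's deformation theorem. The main contribution of this paper is its elementary proof (§3). Theorem A then follows from two short lemmas (§4), with no special class of isotopies.

Several ideas are borrowed. It is Sullivan's idea to make the displacement decay like the distance to the boundary while the distortion stays bounded. We achieve this with a Whitney covering and a telescoping product, like the one commonly used to fragment an isotopy. Using conjugates of a small embedding is in the spirit of meshing [Č] and wrapping up [Si]. The gluing step in Lemma 2 is a standard use of deformation theorems; compare [Si] and Alattar's Lipschitz version [A] of Perelman's gluing theorem.

## 2. Elementary facts

From topology we use invariance of domain and Brouwer's fixed point theorem. Let $B(z,b)$ denote the open ball with centre $z$ and radius $b$. Brouwer's theorem, applied to $y\mapsto z+y-u(y)$, gives:

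$$\text{if $u:\overline B(z,b)\to\mathbb R^n$ is continuous and $\|u-\mathrm{id}\|\le b$, then $z$ is in the image of $u$.}\tag{1}$$

An embedding $g$ is *$L$-quasiconformal* if its linear dilatation
$$\limsup_{b\to0}\frac{\max_{|y-x|=b}|g(y)-g(x)|}{\min_{|y-x|=b}|g(y)-g(x)|}$$
is at most $L$ at every $x$. In the quasiconformal case we use one textbook fact: inverses of $L$-quasiconformal embeddings, and composites of two of them, are $L'$-quasiconformal with $L'$ depending only on $n$ and $L$ [V, §§13, 22, 34].

**Lemma 1.** *Let $f:X\to\mathbb R^n$ be an embedding of a manifold, and let $f_j:X\to\mathbb R^n$ be continuous maps converging uniformly to $f$.*

- (a) *If the $f_j$ are embeddings and $K\subset f(X)$ is compact, then $K\subset f_j(X)$ for large $j$, and $f_j^{-1}\to f^{-1}$ uniformly on $K$.*
- (b) *If the $f_j$ are injective on each member of a fixed open cover of $X$, then on any given compact set they are injective for large $j$.*

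*Proof.* (a) Fix a small $b>0$. For large $j$, (1) applies to $f_jf^{-1}$ on $\overline B(z,b)$ for every $z\in K$. Hence $z\in f_j(X)$ and $|ff_j^{-1}(z)-z|\le b$.

(b) Otherwise, along a subsequence, $f_j(x_j)=f_j(y_j)$ with $x_j\ne y_j$, $x_j\to x$ and $y_j\to y$. Then $f(x)=f(y)$, so $x=y$. Thus $x_j$ and $y_j$ eventually lie in one member of the cover, a contradiction. ∎

In particular, $\overline{\mathcal C}$ is closed under inversion as well as composition.

We also use the following *separation remark*. If $P,Q$ are compact subsets of a manifold and $W\supset P\cap Q$ is open, then $P$ and $Q$ have open neighbourhoods whose intersection lies in $W$. To see this, take disjoint open neighbourhoods of $P\setminus W$ and $Q\setminus W$, and add $W$ to each.

## 3. Proof of Theorem B

Conjugating $h$ by a magnification with factor $1/r$ multiplies its displacement by $r$ and does not change its distortion. We want to do this with a scale $r$ that falls from $1$ near $K$ to $0$ further out. Interpolating between two magnifications with a bump function may destroy injectivity. However, it is safe to go a fraction $1/q$ of the way, for a large fixed $q$. We make $q$ such corrections and multiply them.

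Assume $K\neq\emptyset$, and rescale so that $a=100$. Put
$$m=28^n,\qquad q=1000m,\qquad \ell=(2q+1)^m,\qquad \delta=\frac1{16\ell},\qquad c=4\ell .$$
Let $\eta=\|h-\mathrm{id}\|<\delta$. By (1), both $h$ and $h^{-1}$ are defined on $K_{90}$. They move points by at most $\eta$.

### Step 1. A Whitney covering

Define
$$r(x)=\min\{1,\max\{0,\,2-\operatorname{dist}(x,K)/20\}\}.$$
This function is $\frac1{20}$-Lipschitz, equals $1$ on $K_{20}$, and is positive exactly on $\Omega=K_{40}$. For $x\in\Omega$, put $B_x=B(x,r(x))\subset\Omega$, and write $\lambda B_x=B(x,\lambda r(x))$.

Choose a maximal disjoint family $B_{p_1},B_{p_2},\dots$ of these balls, and put $r_i=r(p_i)$. Define magnifications and bump functions by
$$\alpha_i(y)=p_i+\frac{y-p_i}{r_i},\qquad \rho_i(y)=\min\Big\{1,\max\Big\{0,\,6-\frac{|y-p_i|}{r_i}\Big\}\Big\}.$$

Fix $x\in\Omega$ and write $r=r(x)$. Let $I_x$ be the set of $i$ for which $\rho_i$ is not identically zero on $B_x$. For $i\in I_x$ we have $20|r_i-r|\le|p_i-x|<6r_i+r$. Therefore
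$$\frac r2\le r_i\le 2r,\qquad |p_i-x|<13r,\qquad |\alpha_i(y)-x|<13+28=41\quad(y\in B_x).\tag{2}$$
The balls $B(p_i,r/2)$, $i\in I_x$, are disjoint and lie in $14B_x$. So $|I_x|\le m$.

By maximality, $B_x$ meets some $B_{p_i}$. Then $i\in I_x$, and $B_x\subset B(p_i,r_i+2r)\subset B(p_i,5r_i)$. Thus
$$\text{some $\rho_i$ is identically $1$ on $B_x$.}\tag{3}$$

### Step 2. A word

Let $V$ be a nonempty subset of some $B_x$. Let $\mathbb F(V)$ be the free group with one generator $[s]$ for each sequence $s=(s_1,s_2,\dots)$ of functions $V\to[0,\infty)$. Let $e_i$ be the sequence with $1$ in place $i$ and $0$ elsewhere. Define an endomorphism $T_i$ of $\mathbb F(V)$ by
$$T_i[s]=[s]\prod_{j=0}^{q-1}\Big([s+je_i]^{-1}\,[s+(j+\rho_i)e_i]\Big),\tag{4}$$
with $j$ increasing from left to right. The product collapses in two cases:
$$T_i[s]=[s]\ \text{ if $\rho_i\equiv0$ on $V$},\qquad T_i[s]=[s+qe_i]\ \text{ if $\rho_i\equiv1$ on $V$}.\tag{5}$$
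In particular, all but finitely many $T_i$ are the identity, so we can define
$$w(V)=\cdots T_3T_2T_1[0]\in\mathbb F(V).$$
Restriction of functions commutes with every $T_i$. Hence
$$\text{for $V'\subset V$, the restriction map $\mathbb F(V)\to\mathbb F(V')$ sends $w(V)$ to $w(V')$.}\tag{6}$$

Call a sequence $s$ on $B_x$ *admissible* if:

- $s_i=0$ for $i\notin I_x$;
- every $s_i$ is $(2/r(x))$-Lipschitz;
- some $s_i$ is identically $q$.

Expand $w(B_x)$, using (5) for one index given by (3), and (4) for the other indices in $I_x$. Each $T_i$ is applied once, changes only the $i$-th entries, and preserves the exponent sum. The resulting entries are constants or constants plus $\rho_i$. So $w(B_x)$ is represented by a word $w_x$ **of length at most $\ell$ and exponent sum $1$, all of whose letters are admissible.**

### Step 3. Each letter gives a conjugate of $h$

Let $s$ be admissible on $B_x$, and write $r=r(x)$. Put
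$$\sigma=\sum_i s_i\ge q,\qquad t_i=\frac{s_i}{\sigma},\qquad \beta_s=\sum_i t_i\alpha_i .$$
By (2), $\beta_s$ maps $B_x$ into $B(x,41)\subset K_{81}$. For $y,z\in B_x$,
$$\beta_s(y)-\beta_s(z)=\Big(\sum_i\frac{t_i(y)}{r_i}\Big)(y-z)+\sum_i\big(t_i(y)-t_i(z)\big)\big(\alpha_i(z)-x\big).$$
The coefficient of $y-z$ lies between $1/(2r)$ and $2/r$. The last sum has norm at most
$$41\sum_i|t_i(y)-t_i(z)|\le 41\cdot\frac2q\sum_i|s_i(y)-s_i(z)|\le\frac{164m}{qr}|y-z|\le\frac{|y-z|}{4r}.$$
Consequently
$$\frac1{4r}|y-z|\le|\beta_s(y)-\beta_s(z)|\le\frac4r|y-z|.\tag{7}$$

Define
$$h_s=\beta_s^{-1}\,h\,\beta_s$$
wherever this makes sense. It is a homeomorphism between two open subsets of $B_x$, with inverse $\beta_s^{-1}h^{-1}\beta_s$.

Let $y\in\frac34B_x$. By (7) and invariance of domain, $\beta_s(B(y,r/4))$ contains $B(\beta_s(y),1/16)$. So it contains $h^{\pm1}\beta_s(y)$. Thus $h_s^{\pm1}(y)$ is defined, and (7) gives $|h_s^{\pm1}(y)-y|\le4\eta r$.

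Now substitute $h_s$ for each letter $[s]$ of $w_x$. Since $4\ell\eta<1/4$, the composite is defined on $\frac12B_x$. It is an embedding
$$H_x:\tfrac12B_x\to B_x .$$
As the letters are applied one after another, a point $y\in\frac12B_x$ stays within distance $4\ell\eta\, r(x)<r(x)/4$ of its starting position.

### Step 4. The maps $H_x$ agree

We claim that $H_x(y)=H_y(y)$ for $y\in\frac12B_x$.

Put $V=B_x\cap B_y$. Since $\frac12\le r(y)/r(x)\le2$, the successive images of $y$ under either word stay in $V$. Both values can therefore be computed by letting a letter $[s]$ act as the partially defined bijection $(\beta_s|_V)^{-1}h\,(\beta_s|_V)$ of $V$. This bijection depends only on $s|_V$.

By (6), the restrictions of $w_x$ and $w_y$ to $V$ have the same reduced form. Deleting an adjacent pair of mutually inverse maps does not change the value of a composite at a point where it is defined. So both values equal the value of the reduced word at $y$. This proves the claim.

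Define $\hat h(x)=H_x(x)$ for $x\in\Omega$, and $\hat h(x)=x$ otherwise. We have shown that
$$\hat h=H_x\ \text{ on }\tfrac12B_x,\qquad |\hat h(y)-y|\le4\ell\eta\,r(y)\le \frac{r(y)}4\quad\text{for all }y\in\mathbb R^n.\tag{8}$$

### Step 5. Verification

*The map $\hat h$ is a homeomorphism.* It is continuous by (8), and surjective by (1). Suppose $\hat h(x)=\hat h(y)$, with $r(y)\le r(x)$. If $r(x)=0$, then $x=y$. Otherwise $|x-y|\le8\ell\eta\,r(x)<r(x)/2$, and $x=y$ because $H_x$ is injective. By invariance of domain, $\hat h$ is a homeomorphism.

*(i).* If $x\in K_5$ and $i\in I_x$, then $p_i\in K_{20}$ by (2), so $\alpha_i=\mathrm{id}$. Each $h_s$ is then a restriction of $h$. Since $w_x$ has exponent sum $1$, we get $\hat h(x)=h(x)$. Outside $\Omega$, the map $\hat h$ is the identity by definition.

*(ii).* The estimate follows from (8). If $x\in\Omega$ and $h$ is the identity on $B(x,41)$, then every $h_s$ is the identity on $B_x$, so $\hat h(x)=x$.

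*(iii).* Let $g_k\to h$ uniformly. By Lemma 1(a), $g_k^{\pm1}\to h^{\pm1}$ uniformly on $\overline{K_{81}}$. The words $w_x$ and the maps $\beta_s$ do not depend on $h$. Hence $\hat g_k\to\hat h$ uniformly on each $\frac12B_x$, and so on each compact set $\{r\ge b\}$ with $b>0$. Outside that set, $|\hat g_k-\hat h|\le b/2$ by (8).

*(iv).* Let $h\in\mathcal C$. By compactness, there is a single $L$ such that $h^{\pm1}$ are $L$-bi-Lipschitz, respectively $L$-quasiconformal, near each point of $\overline{K_{81}}$.

In the first case, each $h_s^{\pm1}$ is locally $16L$-bi-Lipschitz by (7). So $\hat h$ is locally $(16L)^\ell$-bi-Lipschitz on $\Omega$. In the second case, $\hat h|_\Omega$ is locally a composite of at most $3\ell$ maps of dilatation at most $\max(16,L)$. So its dilatation is bounded.

If $x\notin\Omega$, then $\hat h(x)=x$ and $r(y)\le|y-x|/20$. Hence (8) gives
$$\tfrac12|y-x|\le|\hat h(y)-\hat h(x)|\le2|y-x|\qquad\text{for all }y .$$
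In the quasiconformal case, the dilatation of $\hat h$ is therefore bounded on all of $\mathbb R^n$. In the bi-Lipschitz case, the pointwise Lipschitz constants of $\hat h$ and $\hat h^{-1}$ are bounded on all of $\mathbb R^n$. Restricting to line segments shows that both maps are Lipschitz. ∎

## 4. Proof of Theorem A

For a compact set $P$, we say that *$f_j\to f$ near $P$* if there is a fixed open neighbourhood of $P$ on which the $f_j$, for large $j$, are embeddings converging uniformly to $f$.

In the next two lemmas, $X$ is a $\mathcal C$-manifold, $f:X\to\mathbb R^n$ is a $\overline{\mathcal C}$-embedding, $P,Q\subset X$ are compact, and $f$ is of class $\mathcal C$ near $P$. The set $P$ may be empty.

**Lemma 2** (local approximations glue). *There are $\mathcal C$-embeddings $f_j\to f$ near $P\cup Q$ that equal $f$ on a fixed neighbourhood of $P$.*

*Proof.* The set $Q$ is a finite union of compact sets, near each of which $f$ is a limit of $\mathcal C$-embeddings. We start with the constant sequence $f$ near $P$ and add these sets one at a time. So it suffices to prove the following.

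> If $\mathcal C$-embeddings $u_j\to f$ near a compact set $R$, and $\mathcal C$-embeddings $v_j\to f$ near a compact set $S$, then there are $\mathcal C$-embeddings $f_j\to f$ near $R\cup S$ with $f_j=u_j$ on a fixed neighbourhood of $R$.

Put $K=f(R\cap S)$. By Lemma 1(a), for some $a>0$ and all large $j$, the $\mathcal C$-embeddings $h_j=u_jv_j^{-1}$ are defined on $K_a$ and converge uniformly to the identity. Theorem B gives $\mathcal C$-homeomorphisms $\hat h_j\to\mathrm{id}$. Then $\hat h_jv_j\to f$ near $S$. For large $j$, we also have $\hat h_jv_j=u_j$ on a fixed open neighbourhood $W$ of $R\cap S$.

By the separation remark, choose small open neighbourhoods of $R$ and $S$ that intersect inside $W$. Define $f_j=u_j$ on the first and $f_j=\hat h_jv_j$ on the second. By Lemma 1(b), for large $j$ these maps are embeddings on a fixed smaller neighbourhood of $R\cup S$. ∎

The case $P=\emptyset$ contains the local-to-global theorem [CZ, Theorem 4.3].

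**Lemma 3** (straightening in one chart). *Let $D\supset f(Q)$ be an open round ball, and let $\varepsilon>0$. There is an isotopy $G_t$ of $\mathbb R^n$ through $\overline{\mathcal C}$-homeomorphisms such that $G_0=\mathrm{id}$, $G_t=\mathrm{id}$ outside $D$, $\|G_t-\mathrm{id}\|<\varepsilon$, and $G_1f$ is of class $\mathcal C$ near $P\cup Q$.*

*Proof.* Take $f_j$ from Lemma 2, and put $K=f(P\cup Q)$. Choose $a>0$ so small that:

- the maps $f_jf^{-1}$ converge to the identity near $\overline{K_a}$;
- they equal the identity on $f(P)_a$;
- $f(Q)_{2a}\subset D$.

Fix $j$ so large that $h=f_jf^{-1}|_{K_a}$ satisfies $\|h-\mathrm{id}\|<\min(\delta,\varepsilon/c)$, and put $G=\hat h$. By (i), $Gf=f_j$ near $P\cup Q$. By (ii), $\|G-\mathrm{id}\|<\varepsilon$ and $G$ is the identity outside $D$.

By Lemma 1(a), $h$ is the uniform limit on $K_a$ of the $\mathcal C$-embeddings $f_jf_k^{-1}$ as $k\to\infty$. So $G\in\overline{\mathcal C}$, by (iii) and (iv).

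Put the origin at the centre of $D$. The Alexander isotopy, given by $G_t(x)=tG(x/t)$ for $0<t\le1$ and $G_0=\mathrm{id}$, has all the required properties. ∎

### Existence

Let $M$ be a $\overline{\mathcal C}$-manifold. Choose compact sets $Q_1,Q_2,\dots$, each contained in a chart, whose interiors cover $M$. Put $P_k=Q_1\cup\dots\cup Q_k$ and $P_0=\emptyset$.

Suppose that an open neighbourhood $U$ of $P_{k-1}$ has a compatible $\mathcal C$-structure. Let $\varphi:V\to\mathbb R^n$ be a $\overline{\mathcal C}$-chart with $Q_k\subset V$. Apply Lemma 3 to $\varphi$ on the $\mathcal C$-manifold $U\cap V$, with $P=\emptyset$ and $Q=P_{k-1}\cap Q_k$. We obtain a $\overline{\mathcal C}$-chart $G_1\varphi:V\to\mathbb R^n$ that is of class $\mathcal C$ on an open neighbourhood $W$ of $P_{k-1}\cap Q_k$.

Shrink $U$ and $V$ around $P_{k-1}$ and $Q_k$ until $U\cap V\subset W$. Adding the chart $G_1\varphi|_V$ now gives a compatible $\mathcal C$-structure on $U\cup V\supset P_k$. It agrees with the previous structure on $\operatorname{int}P_{k-1}$. The structures obtained inductively on the increasing open sets $\operatorname{int}P_k$ define a compatible $\mathcal C$-structure on $M$. ∎

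### Uniqueness

Replace $d$ by the larger metric $d(x,y)+|p(x)-p(y)|$, where $p:N\to\mathbb R$ is continuous and proper. Closed bounded subsets of $N$ are then compact.

Choose a locally finite cover of $N$ by open sets $V_1,V_2,\dots$, each $\mathcal C$-homeomorphic to $\mathbb R^n$. Choose compact sets $Q_k\subset f^{-1}(V_k)$ whose interiors cover $M$, and define $P_k$ as above. Starting from $f_0=f$, we construct $\overline{\mathcal C}$-homeomorphisms $f_k:M\to N$ such that
$$f_k\text{ is of class $\mathcal C$ near }P_k,\qquad f_k(Q_i)\subset V_i\ \text{ for all }i.$$

Given $f_{k-1}$, identify $V_k$ with $\mathbb R^n$ and choose an open ball $D\supset f_{k-1}(Q_k)$. Apply Lemma 3 to $f_{k-1}$ on $X=f_{k-1}^{-1}(V_k)$, with
$$P=P_{k-1}\cap f_{k-1}^{-1}(\overline D),\qquad Q=Q_k .$$
Extend the resulting isotopy by the identity to an isotopy $G^k_t$ of $N$, and put $f_k=G^k_1f_{k-1}$. This map is of class $\mathcal C$ near $P\cup Q$, and it equals $f_{k-1}$ near the remaining points of $P_k$.

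We take the isotopy so small that it moves points by less than $2^{-k}\varepsilon/3$ in the metric $d$, and that $f_k(Q_i)\subset V_i$ for all $i$. This is possible because $\overline D$ is compact and meets only finitely many $V_i$.

Now put
$$F_t=\lim_{k\to\infty}G^k_t\cdots G^1_t\,f .$$
The images of a compact set $Z\subset M$ under all these composites lie in the closed $\varepsilon/3$-neighbourhood of $f(Z)$. That neighbourhood is compact, so it meets only finitely many $V_k$. Hence the sequence is eventually constant on $Z\times[0,1]$. By local finiteness, the inverses $f^{-1}(G^1_t)^{-1}\cdots(G^k_t)^{-1}$ are also eventually constant on compact sets.

Thus $F_t$ is an isotopy through $\overline{\mathcal C}$-homeomorphisms. It starts at $f$, and its tracks have diameter at most $2\varepsilon/3$. Near any given point, $F_1=f_k$ for all large $k$, so $F_1$ is a $\mathcal C$-homeomorphism. ∎
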